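\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ad}{ad}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon_n}

\begin{document}
\title[Counting function of the SYK model]{Central limit theorem for the SYK model:\\
counting function and characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Tian and Wei proved a central limit theorem for smooth linear statistics of the SYK
model, and asked whether it extends to indicator functions and to the logarithm. We consider
any fixed even interaction order. A finite fourth moment of the couplings gives the central
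limit theorem for all Lipschitz functions. If the couplings also have a density, it holds for
all functions of bounded variation, uniformly for the counting function, and for single bulk
eigenvalues. For Gaussian couplings it holds for the logarithm of the characteristic
polynomial at every nonzero energy.
\end{abstract}
\maketitle

\section{Introduction}
Let $n$ be even and let $\psi_1,\dots,\psi_n$ be Hermitian matrices of size $L_n=2^{n/2}$ with
$\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. Fix an even integer $q\ge2$, let $I_n$ be the family of
$q$-element subsets of $\{1,\dots,n\}$, and put $N=\binom nq$. The SYK Hamiltonian is
\[
H=\frac1{\sqrt N}\sum_{R\in I_n}J_R\Gamma_R,\qquad
\Gamma_R=i^{q/2}\psi_{i_1}\cdots\psi_{i_q}\quad\text{for }R=\{i_1<\dots<i_q\}.
\]
The $J_R$ are i.i.d.\ with mean $0$, variance $1$ and $\gamma:=\E J_R^4<\infty$. Let
$\lambda_1\le\dots\le\lambda_{L_n}$ be the eigenvalues, and write
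\[
\rho_n=\frac1{L_n}\sum_j\delta_{\lambda_j},\qquad \Ln(f)=\langle f,\rho_n\rangle,\qquad
F_n(x)=\rho_n((-\infty,x]).
\]
For fixed even $q$ the limiting density $\rho_\infty$ is the standard Gaussian \cite{FTW1}.

Feng, Tian and Wei \cite{FTW2} proved that
\begin{equation}\label{old}
\sqrt N\,(\Ln(f)-\E\Ln(f))\Rightarrow\langle xf'/2,\rho_\infty\rangle\,\mathcal J,
\end{equation}
with convergence of the variance, where $\mathcal J$ is centered Gaussian of variance $\gamma-1$.
Their test functions are polynomials when the couplings have all moments, and functions with
bounded uniformly continuous derivative when the couplings are Gaussian. They also allow $q$ to
depend on $n$. They left open, already for Gaussian couplings, the indicator of an interval and
the function $\log|x|$.

Behind \eqref{old} is the fluctuation of the overall scale of $H$. Its effect on the number
variance has been studied in physics, see Jia--Verbaarschot \cite{JV} and also \cite{AB,BBNR}.
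The same mode drives the central limit theorem (CLT) of Kamijima--Nakajima--Noda--Sasaya
\cite{KNNS} for the free energy at high temperature. The closest rigorous work on eigenvalue
counts that we know is the local law of Benigni--Cipolloni \cite{BC} for Gaussian couplings.
For fixed $q$ it reaches spectral scales just above $n^{-1/2}$, and it controls the spectral form
factor for times of order $\sqrt{\log n}$. The fluctuations in \eqref{old} occur on the much
smaller scale $N^{-1/2}\asymp n^{-q/2}$.

For a random variable $Y$ we write $Y^\circ=\sqrt N(Y-\E Y)$, and we put
\[
Z_n=\Ln(x^2)^\circ=\frac1{\sqrt N}\sum_R(J_R^2-1).
\]
We say that $f$ \emph{satisfies the CLT} if
\begin{equation}\label{clt}
\Ln(f)^\circ-\langle xf'/2,\rho_\infty\rangle Z_n\longrightarrow0\quad\text{in }L^2.
\end{equation}
For $f$ of bounded variation, $f'$ is understood as a measure. Property \eqref{clt} is linear
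in $f$. It implies \eqref{old} and $N\var[\Ln(f)]\to(\gamma-1)\langle xf'/2,\rho_\infty\rangle^2$.
Our main result, proved in \S\ref{main}, is the following.

\begin{thm}\label{t1}
Let $q\ge2$ be a fixed even integer and let $\gamma<\infty$.

\textup{(a)} We have $\E\sup_x|F_n(x)-\E F_n(x)|^2=O(1/N)$. Every locally absolutely continuous
$f$ with $f'\in L^1(\R)+L^\infty(\R)$, in particular every Lipschitz function, satisfies the CLT.

\textup{(b)} If the law of $J_R$ has a density, then
\begin{equation}\label{uniform}
\E\sup_{x\in\R}\Big|F_n(x)^\circ+\frac12x\rho_\infty(x)Z_n\Big|^2\longrightarrow0,
\end{equation}
and every function of bounded variation satisfies the CLT. In particular,
\[
\sqrt N\big(\rho_n([a,b])-\E\rho_n([a,b])\big)\Rightarrow
\tfrac12\big(a\rho_\infty(a)-b\rho_\infty(b)\big)\mathcal J .
\]
\end{thm}

\begin{rem}
The order $1/N$ in \textup{(a)} is optimal when $\gamma>1$, and $\gamma$ appears in the limiting
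variance. No smoothness of the density is needed in \textup{(b)}. The statements on $F_n$ do not
extend to all odd $q$: for $q=1$ the eigenvalues are $\pm(N^{-1}\sum J_R^2)^{1/2}$, so $F_n(1)$
has fluctuations of order one when $\gamma>1$.
\end{rem}

\begin{cor}\label{c1}
Assume that $J_R$ has a density and that $j/L_n\to\int_{-\infty}^{x_*}\rho_\infty$ for some
$x_*\in\R$. Let $x_j=\inf\{x:\E F_n(x)\ge j/L_n\}$. Then
$\sqrt N(\lambda_j-x_j)\Rightarrow x_*\mathcal J/2$.
\end{cor}

For Gaussian couplings our estimates go further and allow a logarithmic singularity.

\begin{thm}\label{t2}
Let the $J_R$ be standard Gaussian. Let $E_n\to E\in\R$ with $|E_n|\ge\exp(-n^{1/4})$, for
instance $E_n=E\ne0$. Then
\[
\Big(\frac1{L_n}\log|\det(H-E_n)|\Big)^\circ
-\frac{Z_n}2\ \mathrm{p.v.}\!\int\frac{x\rho_\infty(x)}{x-E}\,dx\longrightarrow0\quad\text{in }L^2.
\]
If $q=2$, this holds for $E_n=0$ as well.
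\end{thm}

For fixed even $q$ this settles the question of \cite{FTW2} on eigenvalue counts, and the
question on the logarithm away from zero energy. We do not treat growing $q$, jump functions
for laws without a density, or $\log|\det H|$ itself when $q\ge4$.

The main step is Lemma \ref{decay}: the Fourier transform of $\rho_n$ is smaller than every power
of $n$ at frequencies from $n^{1/20}$ up to order $\sqrt N$. To prove it, we pass to the variables
$p_R$ that are Fourier dual to the couplings. We let $H$ act on matrices from the right, and a
second SYK Hamiltonian $P$, built from the $p_R$, act from the left. In the Gaussian case the
time derivative of $P$ is the map $X\mapsto N^{-1}\sum_R\Gamma_RX\Gamma_R$. This map is bounded
below by $-CN^{-1/2}$, and it is of order one on matrices of low degree. Hence $P$ grows to
order $\sqrt n$ and stays there for a long time. A matrix on which $P$ is large is nearly
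orthogonal to the identity, so its trace is small.

Positive commutators go back to Putnam, Kato \cite{Ka} and Mourre \cite{Mo}, and Howland \cite{Ho}
used them in a coupling variable. Our moving cutoff follows the propagation estimates of
Sigal and Soffer, see \cite{HSS}. The comparison with $Z_n$ is taken from \cite{FTW2}.

\section{Preliminary}
\subsection{Notations and basic properties}
Constants $C,c$ depend only on $q$ and on their subscripts. Constants $C',c'$ may also depend on
the laws involved and on auxiliary choices made independently of $n$. A quantity is
\emph{negligible}, written $\eps$, if it is $O(n^{-k})$ for every $k$. We always take $n$ large.

Put $\tau=L_n^{-1}\Tr$ and $\|X\|_p=(\tau|X|^p)^{1/p}$. We write $\|\cdot\|$ for the operator norm
and $\|\cdot\|_{L^2}$ for the norm of a random variable. Let $\M$ be the space of $L_n\times L_n$
matrices with $\langle X,Y\rangle=\tau(X^*Y)$. The ordered products $\Psi_B=\prod_{i\in B}\psi_i$
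form an orthonormal basis, and $\M_k$ is the span of those with $|B|\le k$. A matrix acts on $\M$
by left multiplication. Since $q$ is even,
\begin{equation}\label{sign}
\Gamma_R\Psi_B=(-1)^{|R\cap B|}\Psi_B\Gamma_R .
\end{equation}
Products and functions of vectors $a\in\R^{I_n}$ are taken coordinatewise. Define
\[
H(a)=\frac1{\sqrt N}\sum_Ra_R\Gamma_R,\qquad
\Phi_aX=\frac1N\sum_Ra_R\Gamma_RX\Gamma_R,\qquad
\Xi X=\frac1n\sum_i\psi_iX\psi_i,
\]
and let $\Phi$ be $\Phi_a$ with all $a_R=1$.

For $z\in\R^n$ put $z_A=\prod_{i\in A}z_i$ and $\bar z=n^{-1}\sum z_i$. On $\{\pm1\}^n$ the
average of $z_A$ over $|A|=j$ is a Krawtchouk polynomial $k_j(\bar z)$, and
$xk_j=\frac{n-j}nk_{j+1}+\frac jnk_{j-1}$. By induction,
\begin{equation}\label{kraw}
k_j(x)=\sum_{0\le l\le j/2}\beta_{j,l}\,n^{-l}x^{j-2l},\qquad \beta_{j,0}\ge1,\quad|\beta_{j,l}|\le C_j .
\end{equation}
For even $j$, Young's inequality gives
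\begin{equation}\label{young}
k_j(x)\ge\tfrac12x^j-C_jn^{-j/2},\qquad|k_j(x)|\le C_j(x^j+n^{-j/2}).
\end{equation}
We have $\Xi\Psi_B=(-1)^{|B|}(1-2|B|/n)\Psi_B$. Hence, by \eqref{sign},
\begin{equation}\label{pos}
\Phi=k_q(\Xi)\ge\tfrac12\Xi^q-CN^{-1/2}.
\end{equation}

\subsection{Norm estimates}
The first lemma is the commutation index bound of Anschuetz--Chen--Kiani--King \cite{ACKK}; see
that paper for the related work of Hastings--O'Donnell and Linz. We include a short proof.

\begin{lem}\label{index}
$\|H(a)\|\le CN^{-1/4}|a|$, where $|a|$ is the Euclidean norm.
\end{lem}
\begin{proof}
Let $v$ be a unit vector. The matrices $\psi_i\otimes\psi_i$ are commuting Hermitian involutions.
Their joint spectral law in the state $v\otimes v$ is that of a random $z\in\{\pm1\}^n$ with
$\E z_A=\langle v,\Psi_Av\rangle^2$. Choose $j\in\{q,q+2\}$ with $j\equiv2\pmod4$. For $|A|=j$ the
matrix $\Psi_A$ is anti-Hermitian, so $\E k_j(\bar z)\le0$. By \eqref{young},
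$\E\bar z^j\le Cn^{-j/2}$, and so $\E\bar z^q\le Cn^{-q/2}$. Therefore
$N^{-1}\sum_R\langle v,\Gamma_Rv\rangle^2=|\E k_q(\bar z)|\le CN^{-1/2}$. Now apply Cauchy--Schwarz
to $\langle v,H(a)v\rangle$.
\end{proof}

Every operator on $\M$ has a unique expansion $Y=\sum_B\Psi_BV_B$, where the $V_B$ are right
multiplications. It has \emph{degree at most $k$} if only sets with $|B|\le k$ occur. Thus $\Xi$
has degree $1$, while $H(a)$ and $\Phi_a$ have degree at most $q$. Put
\[
Y^A=\sum_{B\supset A}\Psi_BV_B,\qquad
\|a\|_*=\Big\|\sum_{A\ne\emptyset}\big(H(a)^A\big)^2\Big\|^{1/2}.
\]
This is the norm of the column $(H(a)^A)_{A\neq\emptyset}$, so it obeys the triangle inequality.

\begin{lem}\label{local}
We have $\|a\|_*\le C\|H(a)\|$. If $Y$ has degree at most $k$, then
$\|[H(a),Y]\|\le C_k\|a\|_*\|Y\|$.
\end{lem}
\begin{proof}
Let $Y(z)=\sum_Bz_B\Psi_BV_B$. Since $n$ is even, every change of signs of the $\psi_i$ is a
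unitary conjugation. Thus $\|Y(z)\|\le\|Y\|$ on $\{\pm1\}^n$, and by multilinearity on $[-1,1]^n$.
Lagrange interpolation of the polynomial $s\mapsto Y(sz)$ gives $\|Y(z)\|\le C_k\|Y\|$ on
$[-2,2]^n$. For uniform random signs $\zeta$ we have $Y(1+\zeta)=\sum_A\zeta_AY^A$, so
\[
\sum_A(Y^A)^*Y^A=\E\,Y(1+\zeta)^*Y(1+\zeta)\le C_k\|Y\|^2 .
\]
The case $Y=H(a)$ is the first claim. By \eqref{sign} and
$(-1)^{|R\cap B|}=\sum_{A\subset R\cap B}(-2)^{|A|}$,
\[
[H(a),Y]=-\sum_{1\le|A|\le q}(-2)^{|A|}H(a)^AY^A .
\]
This is a row of operators times a column, which gives the second claim.
\end{proof}

\begin{lem}\label{random}
Let the $a_R$ be i.i.d.\ and centered with variance at most $s^2$, their law being independent of $n$.

\textup{(i)} If they are bounded or Gaussian, then outside an event of negligible probability
\[
\|H(a)\|<Cs\sqrt n+C'n/\sqrt N,\qquad\|\Phi_a\|<Cs\sqrt{n/N}+C'n/N .
\]

\textup{(ii)} If they are moreover symmetric, then $\E\tau e^{\lambda H(a)}\le e^{C'\lambda^2}$
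for real $\lambda$, and $\|a\|_*<C'$ outside an event of negligible probability.

\textup{(iii)} If $s\le1$ and $\E a_R^4<\infty$, then for $\ell\ge4$
\[
\PP(\|H(a)\|>C\sqrt n)\le\frac{C\E a_R^4}N+\eps,\qquad
\E\tau(|H(a)|-\ell)_+^2\le\frac{C\E a_R^4}{N\ell}+4\ell e^{-\ell/2}.
\]
\end{lem}
\begin{proof}
Independent symmetric variables $b_R$ have nonnegative mixed moments. Hence
\begin{equation}\label{dom}
\|\E H(b)^k\|\le\E\Big(N^{-1/2}\sum_Rb_R\Big)^k\qquad(k\ge0).
\end{equation}
Let $b=a-a'$, where $a'$ is an independent copy of $a$. For convex $f$, Jensen's inequality gives
$\E\tau f(H(a))\le\E\tau f(H(b))$. With \eqref{dom}, the scalar Bernstein bound therefore applies
to $\|H(a)\|$ at the cost of a factor $2L_n$. It also applies to each of the $2^n$ eigenvalues
$N^{-1}\sum\pm a_R$ of $\Phi_a$. This proves (i). The first part of (ii) is immediate from \eqref{dom}.

For $\emptyset\ne\pi\subset\{1,\dots,q\}$ and $R=\{i_1<\dots<i_q\}$ let $R_\pi=\{i_l:l\in\pi\}$, and
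put $Q_{\pi,A}=N^{-1/2}\sum_{R_\pi=A}a_R\Gamma_R$. Then
$\|a\|_*\le\sum_\pi\|\sum_AQ_{\pi,A}^2\|^{1/2}$. For fixed $\pi$ the $Q_{\pi,A}$ are independent.
The numbers $v_A=N^{-1}\#\{R:R_\pi=A\}$ sum to $1$ and are at most $q/n$. For $\lambda=c'n$,
\eqref{dom} gives $\|\E\exp(\lambda Q_{\pi,A}^2)\|\le e^{C'\lambda v_A}$. Repeated use of the
Golden--Thompson inequality, as in \cite{AW}, yields
$\E\tau\exp(\lambda\sum_AQ_{\pi,A}^2)\le e^{C'\lambda}$. Markov's inequality completes (ii).

For (iii) put $\varsigma^2=|b|^2/N$, so that $\E\varsigma^2\le2$ and
$\var[\varsigma^2]\le16\E a_R^4/N$. Given all $|b_R|$, \eqref{dom} bounds the expectation of
$\tau1_{|H(b)|>x}$ by $2e^{-x^2/2\varsigma^2}$. It follows that
$\E\|H(a)\|\le\E\|H(b)\|\le C\sqrt n$ and $\PP(\|H(b)\|>C\sqrt n)\le\PP(\varsigma^2>3)+\eps$.
The first bound now follows from Chebyshev's inequality and
\[
\PP\big(\|H(a)\|>x+2\E\|H(a)\|\big)\le2\,\PP(\|H(b)\|>x).
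\]
The conditional expectation of $\tau(|H(b)|-\ell)_+^2$ is at most
$4\varsigma^2e^{-\ell^2/2\varsigma^2}\le4\ell e^{-\ell/2}+16(\varsigma^2-2)_+^2/\ell$. This gives
the second bound.
\end{proof}

\section{Linear statistic and CLT}\label{main}
We study $\hat\rho(t)=\tau e^{itH}$, first for small and then for large $t$. Write
$s_R=J_R/\sqrt N$ and $\langle t\rangle=1+|t|$.

\subsection{Low frequencies}
\begin{lem}\label{low1}
Let $\Pi$ be the orthogonal projection of $\M$ onto the span of the $\Gamma_R$. Then
\[
\E\|\Pi e^{itH}-it\hat\rho(t)H\|_2^2\le\frac{C't^2\langle t\rangle^2}n,\qquad
\E|\hat\rho(t)-e^{-t^2/2}|^2\le\frac{C'\langle t\rangle^3}{\sqrt n}.
\]
\end{lem}
\begin{proof}
Fix an index $j$, and let $\Pi_j$ project onto the span of the $\Gamma_R$ with $j\in R$. Put
$V=\Pi_jH$, $H'=H-V$ and $U'=e^{itH'}$. Then $V$ is independent of $H'$, and $\Pi_jU'=0$.
Expanding the moments and using \eqref{sign} gives $\E\|V\|_4^4+\E\|[H',V]\|_2^2\le C'n^{-2}$.
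By Duhamel's formula,
\[
\|e^{itH}-U'-itVU'\|_2\le t^2\big(\|V\|_4^2+\|[H',V]\|_2\big),\qquad
|\hat\rho(t)-\tau U'|\le|t|\,\|V\|_2 .
\]
Write $U'-\tau U'=\sum u_B\Psi_B$, where $B\ne\emptyset$, $j\notin B$ and $\sum|u_B|^2\le1$. If
$|R\triangle B|=q$, then $|B|\le2q$ and $R$ meets $B$. For given $B$, at most $Cn^{q-2}$ sets
$R\ni j$ have this property. Averaging first over the couplings in $V$,
\[
\E\|\Pi_j(V(U'-\tau U'))\|_2^2=\frac1N\sum_{R\ni j}\ \sum_{B:|R\triangle B|=q}\E|u_B|^2\le Cn^{-2}.
\]
Thus $\E\|\Pi_j(e^{itH}-it\hat\rho(t)H)\|_2^2\le C't^2\langle t\rangle^2n^{-2}$. Since
$\sum_j\Pi_j=q\Pi$, the first bound follows.

Next, $\hat\rho'(t)=i\tau(H\,\Pi e^{itH})$ and $\E|\tau H^2-1|\le\sqrt{\gamma/N}$. Hence
$\E|\hat\rho'(t)+t\hat\rho(t)|\le C'\langle t\rangle^2n^{-1/2}$. Integrating from $\hat\rho(0)=1$
gives $\E|\hat\rho(t)-e^{-t^2/2}|\le C'\langle t\rangle^3n^{-1/2}$. The difference has modulus
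at most $2$, so the second bound follows.
\end{proof}

\begin{lem}\label{low2}
Let $G_t=\hat\rho(t)-e^{-t^2/2}\sum_R\cos(ts_R)$. Then
$\|G_t^\circ\|_{L^2}\le C't^2\langle t\rangle^{3/2}n^{-1/4}$.
\end{lem}
\begin{proof}
Fix $R$ and put $H_s=H+(s-s_R)\Gamma_R$, $h_R(s)=\tau e^{itH_s}$ and $\nu_R=\|[H,\Gamma_R]\|_2$.
Neither $h_R$ nor $\nu_R$ depends on $J_R$, and $\E\nu_R^2\le C/n$. We have
\[
h_R'(s)=it\,\tau(\Gamma_Re^{itH_s}),\qquad
h_R''(s)=-t^2\int_0^1\tau\big(\Gamma_Re^{irtH_s}\Gamma_Re^{i(1-r)tH_s}\big)dr .
\]
Since $[H_s,\Gamma_R]=[H,\Gamma_R]$, it follows that $|h_R''+t^2h_R|\le|t|^3\nu_R$ on all of $\R$.
Variation of constants gives
\begin{equation}\label{diff}
\big|G_t-G_t|_{J_R=0}\big|\le t^2s_R^2|h_R(0)-e^{-t^2/2}|+|s_R||h_R'(0)|+|t|^3s_R^2\nu_R .
\end{equation}
The same differential inequality and $|h_R'|\le|t|$ give
\[
h_R'(0)=it\big(\tau(\Gamma_Re^{itH})-its_R\hat\rho(t)\big)+O\big(|t|^3(s_R^2+|s_R|\nu_R)\big).
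\]
The first bracket is the coefficient of $\Gamma_R$ in $\Pi e^{itH}-it\hat\rho(t)H$. By Lemma
\ref{low1} and $|h_R(0)-\hat\rho(t)|\le|ts_R|$,
\[
\sum_R\E|h_R'(0)|^2\le\frac{C't^4\langle t\rangle^2}n,\qquad
\E|h_R(0)-e^{-t^2/2}|^2\le\frac{C'\langle t\rangle^3}{\sqrt n}.
\]
By the Efron--Stein inequality, $\var[G_t]$ is at most the sum over $R$ of the second moments of
\eqref{diff}. In each term $s_R$ is independent of the other factor. Therefore
$N\var[G_t]\le C't^4\langle t\rangle^3n^{-1/2}$.
\end{proof}

\subsection{A positive commutator}
The next lemma transfers the positivity \eqref{pos} to a cutoff function of a second Hamiltonian.
It is deterministic.

\begin{lem}\label{comm}
Fix $\alpha>0$. Let $P=H(a)$, $D\ge1+\|a\|_*+\|P\|/\sqrt n$, $\Lambda=n^{1/50}D$ and $\kappa\in\R$. Put
\[
\chi(x)=\frac1{1+e^{x/\Lambda}},\qquad u=\sech\frac{P-\kappa}{2\Lambda}.
\]
Let $\xi\in\R^{I_n}$ satisfy $\|\Phi_\xi-\alpha\Phi\|\le\delta\le1$, and put
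$\vartheta=C\alpha N^{-1/2}+2\delta$. Then, uniformly in these data and in $X\in\M$,
\[
\frac1{\sqrt N}\sum_R\xi_R\Big\langle X,\frac{\partial\chi(P-\kappa)}{\partial a_R}X\Gamma_R\Big\rangle
\le\frac1{4\Lambda}\Big\langle uX,\Big(\vartheta-\frac\alpha4\Xi^q\Big)uX\Big\rangle+\eps\|X\|_2^2 ,
\]
where the derivatives are taken with $\Lambda$ and $\kappa$ fixed.
\end{lem}
\begin{proof}
Write $\ad=[P,\cdot\,]$ and $M=|\Xi|+n^{-1/2}$. We claim that for $j\ge1$
\begin{equation}\label{nested}
\|M^{-q/2}\ad^j(\Phi)M^{-q/2}\|\le C_jD^j,\qquad\|\ad^j(\Phi_\xi-\alpha\Phi)\|\le C_jD^j\delta .
\end{equation}
The second bound follows by iterating Lemma \ref{local}.

For the first, note that $n\Xi$ has integer spectrum. The part of an operator $Y$ that shifts
this spectrum by $l$ is a Fourier coefficient of $s\mapsto e^{isn\Xi}Ye^{-isn\Xi}$, so its norm is at
most $\|Y\|$. If only shifts $|l|\le k$ occur in $Y$, it follows that
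\[
\|[Y,\Xi]\|\le C_k\|Y\|/n,\qquad\|M^rYM^{-r}\|\le C_{k,r}\|Y\|\quad(r\in\R).
\]
For $P$ only shifts $|l|\le2q$ occur. Hence $\|\ad\Xi\|\le CDn^{-1/2}$, and Lemma \ref{local} gives
$\|\ad^j\Xi\|\le C_jD^jn^{-1/2}$ for $j\ge1$. In $\ad^j\Xi$ only shifts $|l|\le2qj$ occur. Since
$M\ge n^{-1/2}$ and $M\ge|\Xi|$, we obtain
\[
\|M^r\ad^j(\Xi)M^{-r-1}\|\le C_{j,r}D^j\qquad(j\ge0).
\]
By the Leibniz rule, $\|M^{l-q/2}\ad^j(\Xi^{q-2l})M^{l-q/2}\|\le C_jD^j$. Together with
\eqref{kraw} and $n^{-l}\|M^{-l}\|^2\le1$, this proves \eqref{nested}.

The divided differences of $\chi$ are
\[
\frac{\chi(x)-\chi(y)}{x-y}=-\frac1{8\Lambda}\sech\frac x{2\Lambda}\,\sech\frac y{2\Lambda}
\int_{-1}^1e^{s(x-y)/2\Lambda}ds .
\]
Put $\tilde P=(P-\kappa)/2\Lambda$. Left and right multiplications commute, so the left side of the
lemma equals
\[
-\frac1{8\Lambda}\int_{-1}^1\big\langle X,\,ue^{s\tilde P}\Phi_\xi e^{-s\tilde P}uX\big\rangle ds .
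\]
Expand the integrand in $s$ by Taylor's formula, with remainder of order $k$. Since
$\|ue^{s\tilde P}\|\le2$ for $|s|\le1$, the remainder is at most $C_k'n^{-k/50}\|X\|_2^2$ by
\eqref{nested}. The terms of orders $1,\dots,k-1$ are bounded in modulus by
\[
C_kn^{-1/50}\langle uX,(\alpha M^q+\delta)uX\rangle,\qquad\text{where }M^q\le C(\Xi^q+N^{-1/2}).
\]
For the term of order zero, \eqref{pos} gives
$\Phi_\xi\ge\frac\alpha2\Xi^q-C\alpha N^{-1/2}-\delta$. As $k$ is arbitrary, the lemma follows.
\end{proof}

\subsection{High frequencies}
A \emph{splitting} of the coupling law consists of a representation $J=m+dy$ in distribution and
a function $g$, subject to the following conditions.
\begin{itemize}
\item The pair $(m,d)$ is independent of $y$, and $0\le d\le1$.
\item The variable $y$ is bounded. It has a density $\omega^2$, with $\omega\ge0$, with respect to
Haar measure on a group $\mathbb G$, which is either $\R$ or a lattice $h\mathbb Z$.
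\item The function $g$ is real, smooth and odd on the dual group $\hat{\mathbb G}$, which is $\R$
or $\R/(2\pi/h)\mathbb Z$. It is bounded, and so are its first three derivatives.
\end{itemize}
We use the Fourier transform with kernel $e^{-ipy}$, and normalize the measure on $\hat{\mathbb G}$
to make it unitary. Let $p$ be independent of $(m,d)$ with the even density $|\hat\omega|^2$. Put
\[
\alpha=\E[d\,g'(p)],\qquad\sigma^2=\var[d\,g'(p)]+\E g''(p)^2,\qquad\bar m=m+d\,\E y .
\]
We require $\alpha>0$. For Gaussian couplings we also admit the \emph{Gaussian splitting}
$m=0$, $d=1$, $y=J$, $g(p)=p$. We realize $J_R=m_R+d_Ry_R$ with independent copies of $(m,d,y)$.
From now on these letters, and $p$, also denote the vectors of copies.

\begin{lem}\label{decay}
There is $c_*>0$, depending only on $q$, with the following property. Fix a splitting and $K>0$
with $(K+K^2)\sigma\le c_*\alpha$, and let $T=K\sqrt N$. For the Gaussian splitting one may instead
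take $T=n^{1/3}\sqrt N$. Then there is an event $\mathcal E$ such that
\[
\PP(\mathcal E^c)\le\frac{C\E\bar m_R^4}N+\eps,\qquad
\sup_{n^{1/20}\le|t|\le T}\E\big[|\hat\rho(t)|^21_{\mathcal E}\big]\le\eps .
\]
\end{lem}
\begin{proof}
We may assume $t>0$. All estimates below are uniform in $n^{1/20}\le t\le T$.

\emph{Step 1: the initial state.} Let $\mathcal E=\{\|H(\bar m)\|\le C\sqrt n\}$. Since
$\bar m=\E[J\mid m,d]$, Lemma \ref{random}(iii) gives the bound on $\PP(\mathcal E^c)$. By Lemma
\ref{random}(i), $\|H(J-\bar m)\|\le C\sqrt n$ outside an event of negligible probability. Let
$\mathcal G$ be the open set of $p\in\hat{\mathbb G}^{I_n}$ on which
\begin{gather}
\|g(p)\|_*+\|H(g(p))\|/\sqrt n<C',\qquad\log\tau e^{H(g(p))}<n^{1/40},\label{g1}\\
\|\Phi_{dg'(p)}-\alpha\Phi\|<C\sigma\sqrt{\frac nN}+\frac{C'n}N,\qquad
\|H(d^2g''(p))\|<C\sigma\sqrt n+\frac{C'n}{\sqrt N}.\label{g2}
\end{gather}
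The variables $g(p_R)$ and $d_R^2g''(p_R)$ are symmetric, and $d_Rg'(p_R)-\alpha$ is centered. So
$\PP(p\notin\mathcal G)$ is negligible by Lemma \ref{random}.

We now condition on $(m,d)\in\mathcal E$. By Markov's inequality, after discarding a set of $(m,d)$
of negligible probability, the conditional probabilities of $p\notin\mathcal G$ and of
$\|H\|>C\sqrt n$ are negligible. Let $\Omega(y)=\prod_R\omega(y_R)$. Choose a scalar function
$\phi_0\in C_c^\infty(\mathcal G)$ at negligible $L^2$ distance from $\hat\Omega$, and let
$\check\phi_0$ be its inverse Fourier transform. For $0\le s\le t$ let $\phi_s(p)\in\M$ be the Fourier
transform of $\check\phi_0(y)e^{isH(m+dy)}$. Its $L^2$ norm does not depend on $s$, and
\begin{equation}\label{pde}
\partial_s\phi_s=i\phi_sH(m)-\frac1{\sqrt N}\sum_Rd_R(\partial_{p_R}\phi_s)\Gamma_R .
\end{equation}
By Plancherel's theorem it suffices to prove that $\int|\tau\phi_t(p)|^2dp$ is negligible.

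\emph{Step 2: the support.} Let
$\mathcal K=\{v:\ v\cdot a\le\|H(a)\|\text{ for all }a\in\R^{I_n}\}$. The entire function
$y\mapsto e^{isH(m+dy)}$ has norm at most $\exp(s\|H(d\operatorname{Im}y)\|)$. By the
Paley--Wiener--Schwartz theorem its Fourier transform is supported in $\{dv:v\in s\mathcal K\}$.
Hence $\phi_s$ is smooth with compact support, and every point of the support has the form
\[
p=p^0+dv,\qquad p^0\in\mathcal G,\quad v\in t\mathcal K .
\]
Lemma \ref{index} and $|v|^2\le t\|H(v)\|$ give $|v|\le CtN^{-1/4}$. Using Lemma \ref{index} again,
$\|H(g(p)-g(p^0))\|\le C't/\sqrt N$. Put $P=H(g(p))$ and $D=C'(1+t/\sqrt N)$. By \eqref{g1} and
Lemma \ref{local}, on the support we have
\begin{equation}\label{onsupp}
1+\|g(p)\|_*+\|P\|/\sqrt n\le D,\qquad\log\tau e^P\le n^{1/40}+D .
\end{equation}
The eigenvalue of $\Phi_{dg'(p)}-\Phi_{dg'(p^0)}$ on $\Psi_B$ is
\[
\frac1N\sum_R(-1)^{|R\cap B|}d_R^2g''(p_R^0)v_R+O(C'|v|^2/N).
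\]
Inserting the signs $(-1)^{|R\cap B|}$ in $H(a)$ is conjugation by $\Psi_B$. So by the definition of
$\mathcal K$, the first term has modulus at most $t\|H(d^2g''(p^0))\|/N$. By \eqref{g2}, when
$T=K\sqrt N$ we have on the support
\[
\|\Phi_{dg'(p)}-\alpha\Phi\|\le\delta:=\big(C\sigma(1+K)+o(1)\big)\sqrt{n/N}.
\]
For the Gaussian splitting we take $\delta=0$. Lemma \ref{comm} now applies on the whole support,
with $a=g(p)$ and $\xi=dg'(p)$. We use its notation $\Lambda,\chi,u,\vartheta$.

\emph{Step 3: low degree at short times.} Put $t_1=\min(t,c_0\sqrt n)$, with $c_0$ small depending
only on $q$. We claim that for $s\le t_1$ and any $\kappa$, the function $u\phi_s$ is at negligible
$L^2$ distance from a function with values in $\M_{n/4}$.

If $\|H\|\le C\sqrt n$, then $\|sH\|\le Cc_0n$. So $e^{isH}$ is within $e^{-cn}$ of its Taylor
polynomial of degree $\lfloor n/8q\rfloor$, which lies in $\M_{n/8}$. By Plancherel's theorem,
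$\phi_s$ is at negligible distance from a function with values in $\M_{n/8}$. Next,
\[
u=\Lambda\int_\R\sech(\pi\Lambda r)\,e^{-ir\kappa}e^{irP}dr .
\]
The region $|r|>1/D$ contributes a negligible amount. For $|r|\le1/D$ we have $\|rP\|\le\sqrt n$ on
the support, so $e^{irP}$ is within $\eps$ in operator norm of an element of $\M_{n/8}$. This proves
the claim.

\emph{Step 4: monotonicity.} Put $b=2^{-q-4}\alpha t_1$. Since $t\ge n^{1/20}$ and
$T\le C'n^{1/3}\sqrt N$, we have $b/D\ge c'n^{1/20}$. Moreover
\begin{equation}\label{loss}
\vartheta t\le b .
\end{equation}
For $t\le c_0\sqrt n$ this holds because $\vartheta\to0$. For larger $t$ we use
$\vartheta T\le(C\sigma(K+K^2)+o(1))\sqrt n$ and choose $c_*$ small. In the Gaussian case
$\vartheta T\le Cn^{1/3}$.

Define
\[
\kappa(s)=-b+2^{-q-2}\alpha\min(s,t_1)-\vartheta s,\qquad
\mathcal I(s)=\int\big\langle\phi_s,\chi(P-\kappa(s))\phi_s\big\rangle dp .
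\]
By \eqref{loss}, $\kappa(t)\ge2b$. Since $\chi(x)\le e^{-x/\Lambda}$, Lemma \ref{random}(ii) gives
$\mathcal I(0)\le C'e^{-b/\Lambda}+\eps$, which is negligible.

Differentiate $\mathcal I$ using \eqref{pde}. The terms with $H(m)$ cancel, because $H(m)$ acts from
the right. Integration by parts in $p$ gives, for $s\ne t_1$,
\[
\mathcal I'(s)=\int\Big(\frac{\kappa'(s)}{4\Lambda}\|u\phi_s\|_2^2+\frac1{\sqrt N}\sum_Rd_R
\big\langle\phi_s,(\partial_{p_R}\chi(P-\kappa))\phi_s\Gamma_R\big\rangle\Big)dp .
\]
By the chain rule and Lemma \ref{comm},
\[
\mathcal I'(s)\le\frac\alpha{16\Lambda}\int\big\langle u\phi_s,(2^{-q}1_{s\le t_1}-\Xi^q)u\phi_s\big\rangle dp+\eps .
\]
For $s>t_1$ the integral is nonpositive. For $s<t_1$ it is at most $\eps$ by Step 3, since
$\Xi^q\ge2^{-q}$ on $\M_{n/4}$. Hence $\mathcal I(t)$ is negligible.

\emph{Step 5: the trace.} We have $1_{P\le2b}\le2\chi(P-\kappa(t))$. By \eqref{onsupp},
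$\tau1_{P>2b}\le e^{-b}$ on the support. Splitting $\phi_t$ with these two projections and using
Cauchy--Schwarz,
\[
\int|\tau\phi_t|^2dp\le2\int\big(\|1_{P\le2b}\phi_t\|_2^2+e^{-b}\|\phi_t\|_2^2\big)dp
\le4\mathcal I(t)+Ce^{-b}.
\]
This is negligible, as required.
\end{proof}

\begin{lem}\label{split}
Every coupling law has a splitting. If the law has a density, there are splittings with
$\alpha\ge1/2$ and with $\sigma$ and $\E\bar m_R^4$ arbitrarily small.
\end{lem}
\begin{proof}
Let $J,J'$ be independent copies. Choose $h$ such that, with positive probability, they are distinct
and both lie in $[-h/2,h/2]$. When both lie in this interval, put $m=\min(J,J')$ and $d=|J-J'|/h$.
Otherwise put $m=J$ and $d=0$. Let $y$ be uniform on $\{0,h\}$. By exchangeability $m+dy$ has the
law of $J$. The density of $p$ is proportional to $1+\cos hp$, so $g(p)=\sin hp$ gives
$\alpha=h\,\E d/2>0$.

Suppose that $J$ has a density. Put $d=1_{|J|\le h}$ and $m=J1_{|J|>h}$. Let $y$ be independent of
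$J$, with the law of $J$ conditioned on $|J|\le h$, and take $\mathbb G=\R$ and
$g(p)=\Theta\tanh(p/\Theta)$. As $\Theta\to\infty$, bounded convergence gives $\alpha\to\E d$ and
$\sigma^2\to\var[d]$. As $h\to\infty$, we have $\E d\to1$, $\var[d]\to0$ and $\E\bar m_R^4\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Fix an even real Schwartz function $w$ whose transform $\hat w(t)=\int e^{itx}w(x)dx$ equals $1$ on
$[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $w_T(x)=Tw(Tx)$ and $S=2n^{1/20}$.

\emph{The smoothed counting function.} Fourier inversion gives
\[
(F_n*w_S)(x)^\circ=\frac i{2\pi}\int e^{-itx}\hat\rho(t)^\circ\,\hat w(t/S)\frac{dt}t .
\]
Let $F_\infty$ be the distribution function of $\rho_\infty$ and put
$\eta_x(s)=\frac12(F_\infty(x+s)+F_\infty(x-s))-F_\infty(x)$. By Lemma \ref{low2},
$\int_{|t|\le S}\|G_t^\circ\|_{L^2}dt/|t|\le C'n^{-3/40}$. Since $e^{-t^2/2}$ is negligible for
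$|t|\ge S/2$, we get
\begin{equation}\label{cosine}
\Big\|\sup_x\Big|(F_n*w_S)(x)^\circ-\sum_R\eta_x(s_R)^\circ\Big|\Big\|_{L^2}\le C'n^{-3/40}.
\end{equation}
Also,
\[
\Big\|\sum_R\cos(ts_R)^\circ+\frac{t^2}2Z_n\Big\|_{L^2}^2\le t^4\,\E\min(J_R^2,t^2J_R^4/N)^2 .
\]
The right side is at most $\gamma t^4$ and tends to $0$ for each $t$. By dominated convergence,
\begin{equation}\label{smooth}
\begin{gathered}
(F_n*w_S)(x)^\circ+\tfrac12x\rho_\infty(x)Z_n=\int e^{-itx}W_n(t)dt,\qquad
\int\|W_n(t)\|_{L^2}dt\to0,\\
\text{where}\quad W_n(t)=\frac i{2\pi t}\Big(\hat\rho(t)^\circ\hat w(t/S)+\frac{t^2}2e^{-t^2/2}Z_n\Big).
\end{gathered}
\end{equation}

\emph{Removing the smoothing.} Take a splitting, $T$ and $\mathcal E$ as in Lemma \ref{decay}. By that lemma,
\begin{equation}\label{middle}
\Big\|1_{\mathcal E}\sup|F_n*w_T-F_n*w_S|\Big\|_{L^2}\le
C\int_{S/2\le|t|\le T}\|1_{\mathcal E}\hat\rho(t)\|_{L^2}\frac{dt}{|t|}\le\eps .
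\end{equation}
Let $Q=\sup_x\rho_n([x,x+1/T])$. Then $|F_n(x)-F_n(x-y)|\le(1+T|y|)Q$, so $|F_n-F_n*w_T|\le CQ$.
Esseen's concentration inequality states that $Q\le CT^{-1}\int_{-T}^T|\hat\rho(t)|dt$. We apply
Lemma \ref{low1} for $|t|\le n^{1/20}$ and Lemma \ref{decay} for the remaining $t$, and get
$\|1_{\mathcal E}Q\|_{L^2}\le C/T$. On $\mathcal E^c$ we use $|F_n-F_n*w_S|\le C$. Altogether,
\begin{equation}\label{rough}
\E\sup|F_n-F_n*w_S|^2\le\frac C{T^2}+\frac{C\E\bar m_R^4}N+\eps .
\end{equation}

\emph{Proof of (b).} By Lemma \ref{split} we may take $K$ arbitrarily large and $\E\bar m_R^4$
arbitrarily small. The constant $C$ in \eqref{rough} does not depend on the splitting, so the left
side is $o(1/N)$. With \eqref{smooth} this proves \eqref{uniform}.

For right-continuous $f$ of bounded variation we have $\Ln(f)^\circ=-\int F_n(x-)^\circ df(x)$, so
\eqref{uniform} gives \eqref{clt}. Any other function of bounded variation differs from such an $f$
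by $\sum_ka_k1_{\{y_k\}}$ with $\sum|a_k|<\infty$. Its contribution tends to $0$ by \eqref{uniform}.

\emph{Proof of (a).} Take any splitting and a sufficiently small $K>0$. Then \eqref{smooth} and
\eqref{rough} give $\E\sup_x|F_n(x)^\circ|^2\le C'$, which is the first assertion. It follows that
the $L^2$ norm of the left side of \eqref{clt} is at most $C'\int|f'|$. If $f'$ is a Schwartz
function with compactly supported Fourier transform, then $f'*w_S=f'$ for large $n$, and \eqref{clt}
follows from \eqref{smooth}. By density, \eqref{clt} holds whenever $f'\in L^1$.

It remains to control the part of $f'$ near infinity. Let $r\ge2$, and suppose that $|f'|\le1$
and $f'=0$ on $[-r,r]$. It suffices to prove
\begin{equation}\label{tail}
\limsup_n\|\Ln(f)^\circ\|_{L^2}\le C'\big(r^{-2}+\rho_\infty(r/2)\big),
\end{equation}
since we may then let $r\to\infty$. Put $\ell=n^{1/20}$, and let $f_n$ be the continuous function that
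equals $f$ on $[-\ell,\ell]$ and is constant on each side of this interval. We split $f$ into four terms.

First, $|\Ln(f-f_n)|\le\tau(|H|-\ell)_+$, whose $L^2$ norm is $o(N^{-1/2})$ by Lemma \ref{random}(iii).

Second, $|f_n-f_n*w_T|(x)\le CT^{-1}1_{|x|>r/2}+CT^{-2}$, and $\rho_n(|x|>r/2)\le4r^{-2}\tau H^2$.
So this term contributes at most $C'r^{-2}$ to \eqref{tail}.

Third, $\Ln(f_n*w_T-f_n*w_S)$ is negligible in $L^2$ on $\mathcal E$ by \eqref{middle}. It is always
bounded by $C/S$, and $\PP(\mathcal E^c)\le C'/N$. So its $L^2$ norm is $o(N^{-1/2})$.

Finally, let $\eta(s)=\int\eta_x(s)f_n'(x)dx$. By \eqref{cosine}, $\Ln(f_n*w_S)^\circ$ differs from
$-\sum_R\eta(s_R)^\circ$ by at most $C'\ell n^{-3/40}=o(1)$ in $L^2$. We have $\eta(0)=\eta'(0)=0$ and
$|\eta''|\le\int|\rho_\infty'|\le1$. For $|s|\le r/2$ we have $|\eta''(s)|\le2\rho_\infty(r/2)$. Hence
\[
\Big\|\sum_R\eta(s_R)^\circ\Big\|_{L^2}^2\le N^2\,\E\eta(s_R)^2
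\le\gamma\rho_\infty(r/2)^2+\E\big[J_R^41_{|J_R|>r\sqrt N/2}\big].
\]
The last term tends to $0$. This proves \eqref{tail} and Theorem \ref{t1}. \qed

\begin{proof}[Proof of Corollary \ref{c1}]
The proof of (b) shows that $\E F_n=\E(F_n*w_S)+o(N^{-1/2})$ uniformly. By Lemma \ref{low1},
$\E F_n\to F_\infty$, and the derivative of $\E(F_n*w_S)$ tends to $\rho_\infty$ uniformly. Hence
$x_j\to x_*$ and $\E F_n(x_j)=j/L_n+o(N^{-1/2})$. With \eqref{uniform}, this gives
\[
\sqrt N\big(F_n(x_j+y/\sqrt N)-j/L_n\big)-\rho_\infty(x_*)\big(y-x_*Z_n/2\big)\longrightarrow0
\]
in probability, uniformly for bounded $y$. Since $\lambda_j\le x$ if and only if $F_n(x)\ge j/L_n$,
we conclude that $\sqrt N(\lambda_j-x_j)-x_*Z_n/2\to0$ in probability.
\end{proof}

\section{Logarithmic CLT for the Gaussian SYK}
In this section the couplings are standard Gaussian. The Gaussian splitting in \eqref{rough} gives
\begin{equation}\label{gauss}
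\big\|\sup|F_n-F_n*w_S|\big\|_{L^2}\le Cn^{-1/3}N^{-1/2}.
\end{equation}
The extra factor $n^{-1/3}$ lets us truncate the logarithm very close to its singularity.

\subsection{Estimate of the mean density}
\begin{lem}\label{wegner}
On $\R\setminus\{0\}$ the measure $\E\rho_n$ has a density bounded by $C\sqrt N/|x|$. If $q=2$, then
also $\E\rho_n([-r,r])\le2nr$ for all $r>0$.
\end{lem}
\begin{proof}
Each $\lambda_j$ is $|J|$ times a function of $J/|J|$. The variable $\log|J|$ is independent of
$J/|J|$ and has density at most $C\sqrt N$. This gives the first claim.

Let $q=2$. After an orthogonal change of the Majorana operators,
$H=\sum_{l\le n/2}\mu_l\,i\psi'_{2l-1}\psi'_{2l}$. The matrices $i\psi'_{2l-1}\psi'_{2l}$ are
commuting involutions, and they are orthonormal in the span of the $\Gamma_R$. In a joint eigenbasis
$(v_j)$, Bessel's inequality gives $\sum_R\langle v_j,\Gamma_Rv_j\rangle^2\ge n/2$. Choose a smooth
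nondecreasing $f$ with $|f|\le2r$ and with bounded derivative $f'\ge1_{[-r,r]}$. Gaussian integration
by parts gives
\[
2r\ge\E\tau(Hf(H))=\frac1{NL_n}\E\sum_{R,j,k}\frac{f(\lambda_j)-f(\lambda_k)}{\lambda_j-\lambda_k}
|\langle v_j,\Gamma_Rv_k\rangle|^2 ,
\]
where the quotient means $f'(\lambda_j)$ if $\lambda_j=\lambda_k$. All terms are nonnegative, and
those with $j=k$ contribute at least $\E\rho_n([-r,r])/(n-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Put $r_n=|E_n|N^{-2}$, or $r_n=N^{-3}$ in the case $q=2$, $E_n=0$. Let $f_n$ be $\log|x-E_n|$
truncated below at $\log r_n$ and above at $\log N$. Then
\[
\big|\log|x-E_n|-f_n(x)\big|\le\log_+\frac{r_n}{|x-E_n|}+\frac{|x-E_n|}N .
\]
By Jensen's inequality and Lemma \ref{wegner}, the linear statistic of the right side has second
moment $O(N^{-3/2})$. So we may replace the logarithm by $f_n$.

The total variation of $f_n$ is $2\log(N/r_n)=O(n^{1/4})$. By \eqref{gauss},
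\[
\Ln(f_n)^\circ+\int(F_n*w_S)(x)^\circ f_n'(x)dx\longrightarrow0\quad\text{in }L^2 .
\]
Moreover, uniformly in $n$ and $t$,
\[
\Big|\int e^{-itx}f_n'(x)dx\Big|=2\Big|\int_{r_n}^N\frac{\sin tx}x\,dx\Big|\le C .
\]
Hence \eqref{smooth} gives $\Ln(f_n)^\circ-\frac12Z_n\int x\rho_\infty(x)f_n'(x)dx\to0$ in $L^2$.
Since $x\rho_\infty(x)$ is a Schwartz function, the last integral tends to the principal value in
the statement. \qed

\end{document}
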